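\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\Ot}{\widetilde O}
\newcommand{\MM}{\mathrm{MM}}

\title{A Sublinear Fully Dynamic Algorithm for Counting 4-Cliques\\ and All Induced 4-Vertex Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of keeping exact subgraph counts while the edges of a graph are inserted and deleted. Among patterns on at most four vertices, the $4$-clique is the only one for which no update time truly sublinear in the number of edges $m$ was known. It is also the bottleneck for induced counts. Hanauer, Henzinger, and Hua (SAND 22) proved that the trivial $O(m)$ bound is essentially optimal for combinatorial algorithms, under the combinatorial $4$-clique conjecture. Assadi and Shah (PODS 25) raised the possibility that fast matrix multiplication gets around this bound.

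We show that it does. We maintain the number of $4$-cliques, and the number of induced copies of every $4$-vertex graph, deterministically in $O(m^{0.792})$ worst-case update time. On $n$-vertex graphs we also improve the $O(n^2)$ bound to $O(n^{1.367})$. Any matrix multiplication exponent $\omega<3$, including Strassen's, is enough for a truly sublinear update time.
\end{abstract}

\section{Introduction}

In fully dynamic subgraph counting, a pattern $H$ is fixed in advance and an initially empty graph $G$ changes by one edge at a time. After each change we must report the exact number of copies of $H$ in $G$. The same problem arises in databases as the incremental maintenance of the size of a join. In network analysis one usually wants \emph{induced} copies, in which the non-edges of $H$ must be present as well.

Triangles can be maintained in $O(m^{1/2})$ time per update \cite{KNNOZ}. Hanauer, Henzinger, and Hua \cite{HHH} obtained amortized time $O(m^{2/3})$ for the non-induced count of each connected $4$-vertex pattern other than the clique. Assadi and Shah \cite{AS} then used fast matrix multiplication to reach $O(m^{0.657})$ for $4$-cycles.

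For $4$-cliques, the best bound in terms of $m$ has remained $O(m)$ (see \cite{HHHS} for a recent account). It is attained by scanning all edges and testing which ones form a clique with the updated edge. The same bound has been the best known for the induced count of every connected $4$-vertex pattern. Assadi and Shah pointed out that matrix multiplication might help here, which leaves the following question.
\begin{quote}
Question: Can the number of $4$-cliques be maintained in $O(m^{1-\varepsilon})$ time per update, for a constant $\varepsilon>0$?
\end{quote}
We answer it in the affirmative.

\begin{theorem}\label{thm:general}
For every graph $H$ on four vertices, there is a deterministic algorithm that maintains the number of copies and the number of induced copies of $H$ in a fully dynamic graph in worst-case update time $O(m^{0.792})$, where $m$ is the current number of edges. On $n$-vertex graphs, worst-case update time $O(n^{1.367})$ is also achievable.
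\end{theorem}

These exponents use recent bounds on rectangular matrix multiplication \cite{OpenAI,Uzn}, but the answer to the question does not depend on them. With square multiplication alone we get $O(m^{4/(7-\omega)+\eta})$ for every $\eta>0$, which is truly sublinear whenever $\omega<3$. By comparison, the speedup for $4$-cycles in \cite{AS} needs $\omega<2.5$.

\paragraph{Existing Lower Bounds.}
Under the combinatorial $4$-clique conjecture, combinatorial algorithms need update time $m^{1-o(1)}$ for $4$-cliques and for every connected induced $4$-vertex pattern \cite{HHH}. Theorem~\ref{thm:general} goes below this bound by a factor of more than $m^{1/5}$. For unrestricted algorithms, the Online Matrix-Vector conjecture gives a lower bound of $m^{1/2-o(1)}$, already for triangles \cite{HKNS}. We do not close the gap between $1/2$ and $0.792$.

\medskip
We derive Theorem~\ref{thm:general} from a statement about layered graphs. These have one vertex layer for each vertex of $H$ and one binary relation for each edge of $H$. The number of layered copies of $H$ is the size of the join of these relations.

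\begin{theorem}\label{thm:layer}
For every connected graph $H$ on two to four vertices, the number of layered copies of $H$ in a fully dynamic layered graph can be maintained deterministically in worst-case update time $O(m^{0.792})$. If each layer has at most $n$ vertices, worst-case update time $O(n^{1.367})$ is also achievable.
\end{theorem}

\subsection*{Our Techniques}

\paragraph{Algorithm of Previous Work.}
The algorithms of \cite{EGST,HHH} separate the vertices by a degree threshold $\Delta$. Cliques that contain a vertex of low degree can be handled in about $\Delta^2$ time per update. At most $N\approx m/\Delta$ vertices remain, and trying all pairs of them costs $N^2$. The two costs balance at $m$. So the task is to beat $N^2$ on $N$ vertices.

\paragraph{Our Algorithm.}
For a pair $u,v$ we need the number $Q(u,v)$ of edges in their common neighborhood. We refresh a table of $Q$ every $r$ updates by matrix multiplication, in phases like those of \cite{AS}. The difficulty is that one recent edge $(u,w)$ can create $N$ cliques through $u$ and $v$. To correct the table we need the number of common neighbors of the \emph{triple} $u,v,w$, and a table of all triples is too large to refresh in every phase.

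However, an update changes only one slice of the triple table, and the change has rank one. We therefore give each slice its own buffer, and always flush the fullest buffer. This already gives $O(N^{1.367})$.

The main algorithm also uses the fact that these $N$ vertices span only $m$ edges. If $u$ has moderate degree, then small batches of updates at $u$ can be multiplied out efficiently. If $u$ has large degree, then there are few such vertices, so most of the relevant slices are narrow and can have short buffers. Together with one more level of batching, this gives $\Ot(N^{1.31})$.

\paragraph{Related Work.}
Buffering rank-one updates and flushing them by a rectangular product is due to Demetrescu and Italiano \cite{DI}; see also Sankowski \cite{San}. Our second level of batching follows the dynamic matrix inverse algorithm of van den Brand, Nanongkai, and Saranurak \cite{BNS}, and the number $1.31$ comes from the same trade-off as theirs. Flushing the fullest buffer is a technique of \cite{DS,LO}, and rebuilding in the background is from \cite{Ove}. Dhulipala, Liu, Shun, and Yu \cite{DLSY} apply matrix multiplication to dynamic counting of large cliques, but their bound is superlinear for $4$-cliques. A degree-partitioning framework for general joins is given in \cite{ACDKO}.

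\section{Preliminaries}

\subsection{Notation}

Let $H$ be a connected graph on $\{1,2,3,4\}$. A \textbf{layered graph} has layers $L_1,\dots,L_4$ and an integer matrix $R_{ij}$, indexed by $L_i\times L_j$, for each edge $ij$ of $H$. Its \textbf{count} is
\[
\sum_{z_1\in L_1,\dots,z_4\in L_4}\ \prod_{ij\in E(H)}R_{ij}(z_i,z_j).
\]
The matrices start at zero, and an \textbf{update} adds $\delta\in\{-1,1\}$ to one entry. In Theorem~\ref{thm:layer} the entries are $0$ or $1$, and $m$ is the number of ones. Our intermediate instances may have other entries. If $ij$ is not an edge of $H$, we call $R_{ij}$ \textbf{absent} and regard it as a constant all-ones matrix.

An update \textbf{touches} its two endpoints. Two vertices are \textbf{neighbors} if their entry has ever been updated. Untouched vertices contribute nothing to the count. A pattern on two or three vertices reduces to one on four: attach copies of an existing layer by identity matrices, setting the entry $(z,z)$ when $z$ is first touched.

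We work on a word RAM. Sparse tables are balanced search trees with default value zero, so they need no initialization. The vertices of a layer are numbered in the order in which they are first touched. Until Section~\ref{sec:rebuild} we make the following assumption.

\begin{assumption}\label{asm:M}
An upper bound $M$ on the total number of updates is known in advance.
\end{assumption}

We use two parameters $\Delta\le N$. A layer is \textbf{small} if only $O(N)$ of its vertices are ever touched. It is \textbf{low} if each of its vertices has $O(\Delta)$ neighbors. The notation $\Ot$ hides factors polylogarithmic in $N$ and $M$.

\paragraph{Fast Matrix Multiplication.}
Let $\MM(p,q,k)$ be the time for a matrix product with dimensions $p,q,k$, taken in any order, including the time for input and output. Write $\omega(a,b,c)$ for the exponent of $\MM(N^a,N^b,N^c)$, and $\omega=\omega(1,1,1)$. The following extends the bound $\omega\le 9/4$ of \cite{OpenAI}.

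\begin{fact}[{\cite[Theorem 1.1]{Uzn}}]\label{fact:mm}
Over any field of characteristic zero, if $a\ge b\ge c>ab/(a+b)$, then
\[
\omega(a,b,c)\le \frac{a+b+c}{2}+\frac14\Big(\frac{ab}{c}+\frac{ac}{b}+\frac{bc}{a}\Big).
\]
\end{fact}

Any exponent larger than $\omega(a,b,c)$ is attained by a fixed rational bilinear scheme, applied recursively to depth $O(\log N)$. After clearing denominators, all our numbers have $O(\log (NM))$ bits.

\subsection{Equivalent Queries}

Write $A=R_{13}$, $B=R_{14}$, $C=R_{23}$, $D=R_{24}$ and $E=R_{34}$. The letters $u,v,w,x$ denote vertices of $L_1,L_2,L_3,L_4$, respectively. Adding $\delta$ to $R_{12}(u,v)$ changes the count by $\delta\,Q(u,v)$, where
\[
Q(u,v)=\sum_{w}A_{uw}C_{vw}\,Y(u,v,w),
\qquad
Y(u,v,w)=\sum_x B_{ux}D_{vx}E_{wx}.
\]
It therefore suffices to solve the following problem, and to run one copy for each edge of $H$ with the layers renamed.
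\begin{quote}
Support updates to $A,B,C,D,E$, and queries that ask for one value $Q(u,v)$.
\end{quote}
Each update is one \textbf{step}, and a superscript $t$ denotes the value after step $t$. We keep the list of all updates and the history of each entry. Any past entry, such as $D^t_{vx}$, can then be read in $\Ot(1)$ time.

\subsection{Background Jobs}

Our expensive computations read only past data, which never changes. Each one can therefore be spread over many steps. It writes to fresh memory, and its result becomes available when it finishes. We schedule these computations with the following standard lemma \cite{DS,LO}, whose proof we include.

\begin{lemma}\label{lem:schedule}
Suppose that each step creates at most one item, which carries one of $K=O(N)$ keys. Suppose also that a batch of $\Ot(k)$ items with the same key can be processed in $\Ot(kW)$ time, where $W\ge1$. Then, with $\Ot(W)$ worst-case time per step, we can ensure that every key always has $\Ot(k)$ unfinished items. The batches are processed one at a time, and the items of each key are taken in order.
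\end{lemma}
\begin{proof}
Keep a queue for each key, and group the steps into rounds of length $k$. At the end of each round, empty a longest queue and process its contents as one batch during the next round.

Let $a_j=k(1+\sum_{i=j+1}^K 1/i)$. We show by induction that, just after a queue is emptied, the $j$ longest queues have average length at most $a_j$. Let $j<K$. After one more round, the $j+1$ longest queues have average length at most $a_{j+1}+k/(j+1)=a_j$. Discarding the longest of them does not raise the average. For $j=K$, the total length after emptying is at most $(1-1/K)(Kk+k)\le Kk$.

Thus no queue, and hence no batch, has more than $a_1+k=\Ot(k)$ items.
\end{proof}

\section{Warm-up: When All Layers are Small}\label{sec:warm}

\subsection{Setup}

\begin{assumption}\label{asm:small}
The pattern is the $4$-clique and all four layers are small.
\end{assumption}

\begin{lemma}\label{lem:warm}
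Under Assumptions~\ref{asm:M} and~\ref{asm:small}, for any $1\le r\le N$, we can support updates in $\Ot(\MM(N,N,r)/r)$ and queries in $\Ot(r^2)$ worst-case time.
\end{lemma}

\paragraph{High Level Idea.}
Write $Q=Q_A+Q_B+Q_C+Q_D+Q_E$, where $Q_X$ is the sum of the changes to $Q$ caused by updates to $X$. The contribution of an update is fixed at the step when it occurs, so we are free to compute it later.

The term $Q_E$ changes by rank-one matrices. The other four terms are symmetric under exchanging $L_1$ with $L_2$ and $L_3$ with $L_4$. We describe $Q_A$ only, and run four copies of its data structures.

If step $t$ updates $A$, say that it adds $\delta_t$ to the entry $(u_t,w_t)$. Define a vector $y_t$ indexed by $L_2$ by $y_t(v)=Y^t(u_t,v,w_t)$. Then
\begin{equation}\label{eq:QA}
Q_A(u,v)=\sum_{t:\,u_t=u}\delta_t\,C^t_{vw_t}\,y_t(v).
\end{equation}
We compute the old terms of this sum in bulk, and evaluate the recent ones during the query.

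\subsection{Data Structures}

\begin{claim}\label{clm:rankone}
Consider $O(N)$ matrices of size $p\times q$, where $p,q=O(N)$. They start at zero, and each step adds at most one term $fg^\top$, given by its two vectors, to one of them. For any $k\ge1$, we can maintain the following in $\Ot(N+\MM(p,k,q)/k)$ worst-case time per step. The value of any matrix after any past step is available as a stored matrix plus $\Ot(k)$ stored rank-one terms. In particular, any past entry can be evaluated in $\Ot(k)$ time.
\end{claim}
\begin{proof}
For each matrix, keep the list of its terms with their times, and a list of \emph{checkpoints}. A checkpoint is the sum of a prefix of the terms, and the first one is an implicit zero matrix. Apply Lemma~\ref{lem:schedule} with the terms as items and the matrices as keys. The sum of a batch is a product of a $p\times\Ot(k)$ matrix and an $\Ot(k)\times q$ matrix. Adding it to the last checkpoint gives a new checkpoint in $\Ot(\MM(p,k,q))$ time. We keep all checkpoints. For step $t$, find by binary search the checkpoint that was the latest at that step, and use the $\Ot(k)$ terms that were then unfinished.
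\end{proof}

We call $k$ the \textbf{buffer size}. In this section all buffer sizes are $r$.

\paragraph{Data Structure for $Q_E$.}
Adding $\delta$ to $E_{wx}$ changes $Q(u,v)$ by $\delta(A_{uw}B_{ux})(C_{vw}D_{vx})$. This is a rank-one change, and its two vectors can be written down in $\Ot(N)$ time. We store $Q_E$ using Claim~\ref{clm:rankone}.

\paragraph{Data Structures for Triples.}
We store three families of matrices using Claim~\ref{clm:rankone}. They are defined by the following table, where each column is copied at the time of the update.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Add $\delta$ to & Matrix changed & Indexed by & Term added\\ \hline
$B_{ux}$ & $P_u$ & $L_2\times L_3$ & $\delta\, D_{*x}E_{*x}^\top$\\
$D_{vx}$ & $P'_v$ & $L_1\times L_3$ & $\delta\, B_{*x}E_{*x}^\top$\\
$E_{wx}$ & $P''_w$ & $L_1\times L_2$ & $\delta\, B_{*x}D_{*x}^\top$\\ \hline
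\end{tabular}
\end{center}
Each term is exactly the change that the update makes to $Y$. Hence, after every step,
\begin{equation}\label{eq:Y}
Y(u,v,w)=P_u(v,w)+P'_v(u,w)+P''_w(u,v).
\end{equation}

\paragraph{Data Structure for $Q_A$.}
The next claim computes many vectors $y_t$ at once.

\begin{claim}\label{clm:batch}
Let $J$ be a set of past updates to $A$ that lie within $2r$ consecutive steps. Let $X\subseteq L_4$ be a given nonempty set that contains every $x$ with $B^t_{u_tx}\ne0$ for some $t\in J$. Then the vectors $y_t$, $t\in J$, can be computed in total time $\Ot(\MM(N,|X|,|J|))$.
\end{claim}
\begin{proof}
We have $y_t=D^tz_t$, where the vector $z_t(x)=B^t_{u_tx}E^t_{w_tx}$ is supported on $X$. Let $t_0=\min J$. One matrix product gives $D^{t_0}z_t$ for all $t\in J$. For each $t$, now scan the steps in $(t_0,t]$. Whenever one of them adds $\delta$ to an entry $D_{vx}$, add $\delta z_t(x)$ to coordinate $v$. This turns $D^{t_0}z_t$ into $D^tz_t$. The corrections take $\Ot(r|J|)$ time, which is within the bound because $r\le N$.
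\end{proof}

Group the steps into \textbf{phases} of length $r$. Let $S_i$ be the matrix $Q_A$ at the end of phase $i$, with $S_i=0$ for $i\le0$. During phase $i+1$, we apply Claim~\ref{clm:batch} to the updates to $A$ from phase $i$, taking for $X$ all $O(N)$ indices of $L_4$. We then form $S_i$ from $S_{i-1}$ by \eqref{eq:QA}. This costs $\Ot(\MM(N,N,r))$ time, spread over $r$ steps.

During phase $i+1$, the matrix $S_{i-1}$ is available, and we call the updates to $A$ from phases $i$ and $i+1$ \textbf{recent}. They lie within $2r$ consecutive steps. An update that stops being recent never becomes recent again.

\subsection{Queries}

\begin{proof}[Proof of Lemma~\ref{lem:warm}]
Since $\MM(N,N,r)/r\ge N$, all the data structures above meet the update bound. For a query in phase $i+1$, evaluate $Q_E(u,v)$ in $\Ot(r)$ time, and use
\begin{equation}\label{eq:query}
Q_A(u,v)=S_{i-1}(u,v)+\sum_{t\text{ recent},\ u_t=u}\delta_t\,C^t_{vw_t}\,y_t(v).
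\end{equation}
The sum has at most $2r$ terms. By \eqref{eq:Y} and Claim~\ref{clm:rankone}, each takes $\Ot(r)$ time.
\end{proof}

\subsection{Constraints}\label{sec:dense}

Take $r=N^\rho$ with $\rho=(1+\sqrt3)/4$. Fact~\ref{fact:mm} gives $\omega(1,1,\rho)-\rho\le 1+1/(4\rho)=2\rho<1.3661$. Thus updates and queries both take $\Ot(N^{1.3661})$ time.

\section{Setup for the Main Algorithm}\label{sec:setup}

We fix the following parameters, rounded up to integers:
\[
N=M^{1/1.655},\quad T=N^{1.31},\quad \Delta=N^{0.655},\quad
s=N^{0.5035},\quad r=N^{0.8065},\quad r'=N^{0.8485}.
\]
Up to constant factors, $M=N\Delta=rr'$ and $T=\Delta^2=rs$. Our target time is $\Ot(T)$, which is $O(M^{0.792})$ because $1.31/1.655<0.7916$.

A layer has \textbf{class} $(b,h)$ if each of its vertices has $O(b)$ neighbors and only $O(h)$ of its vertices are ever touched.

\begin{assumption}\label{asm:class}
Each layer has one of the classes $(r,N)$, $(r',r')$ and $(N,r)$, known in advance.
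\end{assumption}

Define batch sizes $\beta(r)=s$, $\beta(r')=\Delta$ and $\beta(N)=r$. We need two constraints:
\begin{align}
\MM(N,p,\beta(p))&=\Ot(T\,\beta(p)) &&\text{for } p\in\{r,r',N\},\label{eq:c1}\\
\beta(b)\,\beta(h)&=O(T) &&\text{for each of the three classes } (b,h).\label{eq:c2}
\end{align}
The second follows from $T=\Delta^2=rs$. The first is checked in Appendix~\ref{app}.

\section{Main Algorithm}

\begin{lemma}\label{lem:main}
Under Assumptions~\ref{asm:M}, \ref{asm:small} and~\ref{asm:class}, we can support updates and queries in $\Ot(T)$ worst-case time.
\end{lemma}

\paragraph{High Level Idea.}
We can no longer afford $r^2$ time for \eqref{eq:query}. But that sum is long only when many recent updates touch the same vertex $u$, and such updates can be processed together before their phase ends. We add two jobs that do this.

As before, $Q_E$ is stored with buffer size $r$, and we describe only $Q_A$. Let $(b,h)$ be the class of $L_1$. The copy for $Q_B$ uses the same class, and the copies for $Q_C$ and $Q_D$ use the class of $L_2$.

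\subsection{Data Structures}

We keep the matrices $S_i$, with phases of length $r$, and the matrices $P_u$, with buffer size $r$. The matrices $P'_v$ and $P''_w$ now have size $O(h)\times O(N)$, and we give them buffer size $\beta(h)$. By \eqref{eq:c1}, all of this takes $\Ot(T)$ time per step.

Each of the two new jobs is a separate application of Lemma~\ref{lem:schedule}. The items are the updates to $A$, and update $t$ has key $u_t$. When a batch starts, we discard its items that are no longer recent. The remaining items form a set $J$ that lies within $2r$ consecutive steps and has a single key $u$.

\begin{claim}\label{clm:star}
With $\Ot(T)$ worst-case time per step, we can ensure that, for every $u$, the vector $y_t$ is stored for all but $\Ot(\beta(b))$ of the recent updates $t$ with $u_t=u$.
\end{claim}
\begin{proof}
Use Lemma~\ref{lem:schedule} with $k=\beta(b)$. Process a batch by Claim~\ref{clm:batch}, taking for $X$ the $O(b)$ neighbors of $u$ in $L_4$. (If there are none, the vectors are zero.) By \eqref{eq:c1}, this takes $\Ot(\MM(N,b,\beta(b)))=\Ot(T\beta(b))$ time.
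\end{proof}

\begin{claim}\label{clm:column}
With $\Ot(T)$ worst-case time per step, we can ensure that, for every $u$, column $w_t$ of $P_u^t$ is stored for all but $\Ot(s)$ of the recent updates $t$ with $u_t=u$.
\end{claim}
\begin{proof}
Use Lemma~\ref{lem:schedule} with $k=s$. For a batch $J$, let $t_0=\min J$. By Claim~\ref{clm:rankone}, $P_u^{t_0}$ is a stored matrix $Z$ plus $\Ot(r)$ terms. At most $2r$ further terms arrive by step $\max J$. Let $f_jg_j^\top$, for $j=1,\dots,\ell$, be all these terms, and let $t_j$ be their times. Then $\ell=\Ot(r)$, and for every $t\in J$,
\[
P_u^t(v,w_t)=Z(v,w_t)+\sum_{j=1}^{\ell} f_j(v)\cdot\big(g_j(w_t)\,\mathbf 1[t_j\le t]\big).
\]
Over all $v$ and $t$, these sums form the product of an $O(N)\times\ell$ matrix and an $\ell\times|J|$ matrix. By \eqref{eq:c1}, it takes $\Ot(\MM(N,r,s))=\Ot(Ts)$ time.
\end{proof}

\subsection{Queries}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
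It remains to evaluate \eqref{eq:query}. The terms for which $y_t$ is stored take $\Ot(r)$ time in total. By Claim~\ref{clm:star}, there are $\Ot(\beta(b))$ other terms, and for these we use \eqref{eq:Y} at step $t$.

The entries of $P'_v$ and $P''_{w_t}$ take $\Ot(\beta(h))$ time for each term. The entry of $P_u$ is read from a stored column if there is one. By Claim~\ref{clm:column}, this fails for only $\Ot(s)$ terms, and for each of these we evaluate the entry in $\Ot(r)$ time. By \eqref{eq:c2}, the total is
\[
\Ot\big(r+\beta(b)\beta(h)+sr\big)=\Ot(T).\qedhere
\]
\end{proof}

\section{Getting Rid of Assumption~\ref{asm:small}: Low Layers and Other Patterns}

The instances in this section need no matrix multiplication. We use tables like those of \cite{EGST,HHH}.

\begin{lemma}\label{lem:low}
Suppose that each layer is correctly labeled in advance as either low or small. Suppose also that some layer is labeled low or that $H$ is not the $4$-clique. Then, under Assumption~\ref{asm:M}, we can support updates and queries in $\Ot(\Delta^2+N)$ worst-case time.
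\end{lemma}
\begin{proof}
All tables are sparse, and omit any index that occurs only in absent matrices. A \emph{wedge table} is the product of two matrices that share a middle layer, at least one of which is present. It can be updated directly in $\Ot(N)$ time if the middle layer is low, or both outer layers are small, or one of the matrices is absent.

\medskip\noindent\textbf{Case 1: $E$ is absent.}
Then $Q(u,v)=(\sum_wA_{uw}C_{vw})(\sum_xB_{ux}D_{vx})$. Each factor contains a present matrix, since $H$ is connected. We sum a factor directly if its middle layer is small, and keep it as a wedge table otherwise. In the remaining cases, $E$ is present.

\medskip\noindent\textbf{Case 2: $L_3$ and $L_4$ are low.}
We store $Q$. An update fixes two of $u,v,w,x$, including at least one of $w,x$. If the other of $w,x$ is not fixed, it must be a neighbor of the fixed one. Each remaining vertex either is an omitted index or must be a neighbor of $w$ or $x$. So we can list the $O(\Delta^2)$ summands that change.

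\medskip\noindent\textbf{Case 3: one of $L_3,L_4$ is low and the other is small.}
By symmetry, let $L_4$ be low. We store $Y$. An update to $B$, $D$ or $E$ fixes $x$ and one of $u,v,w$, so it changes $O(\Delta^2)$ entries. A query sums over the $O(N)$ touched vertices $w$.

\medskip\noindent\textbf{Case 4: $L_3$ and $L_4$ are small.}
Suppose first that each of $L_3,L_4$ is joined to a low layer by a present matrix. Then a query has $O(\Delta)$ choices for each of $w$ and $x$, and we try all pairs.

Otherwise, by symmetry, $L_4$ is joined only to small layers. If $B$ or $D$ is absent, then $Y$ is a wedge table that we can maintain, and a query sums over $w$. If both are present, then all four layers are small, so $A$ or $C$ is absent by hypothesis. We then do the same with $L_3$ and $L_4$ exchanged.
\end{proof}

\section{Getting Rid of Assumptions~\ref{asm:M} and~\ref{asm:class}: Changing Degrees and Size}

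\subsection{Splitting a Layer}

Lemmas~\ref{lem:main} and~\ref{lem:low} require bounds that hold for a whole layer at all times. We obtain such bounds by gradually moving each vertex of growing degree to a second instance, in a way that preserves the sum of the counts.

\begin{lemma}\label{lem:split}
Let $G$ be a layered graph that receives at most $M$ updates. For any layer $L_i$ and integer $\theta\ge1$, we can maintain layered graphs $G_0$ and $G_1$ with the following properties.
\begin{enumerate}
\item The count of $G$ is the sum of the counts of $G_0$ and $G_1$.
\item In $G_0$, each vertex of $L_i$ has at most $3\theta$ neighbors. In $G_1$, at most $M/\theta$ vertices of $L_i$ are ever touched.
\item Neighbors in $G_0$ or $G_1$ are also neighbors in $G$.
\item Each update to $G$ causes $O(1)$ updates to $G_0$ and $G_1$, which are found in $\Ot(1)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
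Regard each update to $G$ as a separate edge of weight $\pm1$ that is never removed. A \emph{copy} of $H$ consists of one such edge from each present matrix, with consistent endpoints. The count is the sum, over all copies, of the product of their weights.

Edges that do not touch $L_i$ go into both graphs. Fix one present matrix incident to $L_i$, and call its edges \emph{selectors}. For $z\in L_i$, let $d$ be the current number of edges at $z$, and number them $1,\dots,d$ in order of arrival. Edge $j$ is placed as follows.
\begin{itemize}
\item A selector lies in $G_1$ if $j\le3(d-2\theta)$, and in $G_0$ otherwise.
\item Any other edge lies in $G_0$ if $j\le3\theta$. It lies in $G_1$ if $j>\theta$ or $j\le d-\theta$. It may lie in both.
\end{itemize}

A copy through $z$ has exactly one selector, which lies in exactly one of the two graphs. If it lies in $G_1$, then $d>2\theta$, so all non-selectors at $z$ lie in $G_1$. If it lies in $G_0$, then $3(d-2\theta)<d$, so $d<3\theta$ and all non-selectors at $z$ lie in $G_0$. Each copy thus appears in exactly one graph, which proves the first property.

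The graph $G_0$ receives only edges numbered at most $3\theta$. The graph $G_1$ receives an edge at $z$ only when $d>\theta$, and this happens for at most $M/\theta$ vertices. This proves the second property, and the third is immediate. Finally, when $d$ grows by one, we place the new edge, move at most three selectors, and add at most one older edge to $G_1$. Removing a selector from $G_0$ is an update of the opposite sign.
\end{proof}

\begin{lemma}\label{lem:budget}
Under Assumption~\ref{asm:M} alone, the count can be maintained in $O(M^{0.792})$ worst-case update time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} with $\theta=\Delta$ to each layer in turn. By its third property, bounds obtained from earlier splits persist. We get $16$ instances with $O(M)$ updates each. Since $M/\Delta=O(N)$, every layer of every instance is low or small. Lemma~\ref{lem:low} handles all of them, except when $H$ is the clique and all layers are small.

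In that instance, split each layer with $\theta=r$, and split the resulting $G_1$ again with $\theta=r'$. The three parts have classes $(r,N)$, $(r',r')$ and $(N,r)$. This is because $M/r=O(r')$, $M/r'=O(r)$, and every vertex has $O(N)$ neighbors. Lemma~\ref{lem:main} handles the resulting $81$ instances.

We report the sum of the counts. Each update causes $O(1)$ updates and queries, and each of these takes $\Ot(T)$ time.
\end{proof}

\paragraph{Using Only Square Multiplication.}
Suppose that $k\times k$ matrices can be multiplied with $O(k^\mu)$ operations, where $2\le\mu\le3$. Set $r=\Delta=M^{2/(7-\mu)}$ and $N=M/\Delta$, so that $\Delta\le N\le\Delta^2$. Cutting into square blocks gives $\MM(N,N,r)/r=\Ot(N^2r^{\mu-3})=\Ot(\Delta^2)$. We stop after the first $16$ instances and use Lemma~\ref{lem:warm} in place of Lemma~\ref{lem:main}. The update time is $\Ot(M^{4/(7-\mu)})$, which gives the bound stated in the introduction.

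\subsection{Proof of Theorem~\ref{thm:layer}}\label{sec:rebuild}

Divide the updates into epochs. An epoch that begins with $m_0$ edges lasts for $\lfloor m_0/4\rfloor+1$ updates. At its start, we create an empty instance of Lemma~\ref{lem:budget} with $M=2m_0+3$. With each update, we copy four of the $m_0$ initial edges into this instance, as long as any remain. We also forward the update itself, unless it deletes an edge that has not yet been copied. In that case we just skip the edge when copying. A list of the current edges in order of insertion supports these operations.

At the end of the epoch, the new instance holds the whole graph. It receives all updates of the next epoch and supplies the answers during it, and is then discarded. The first instance also answers in the first epoch, when the graph starts empty.

The two epochs together contain at most $\frac9{16}m_0+3$ updates. Hence the instance receives at most $M$ updates, and $M=O(m+1)$ throughout its life. Only two instances are active at a time, so the worst-case update time is $O(m^{0.792})$.

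For the bound in terms of $n$, take $N=n$ and $\Delta=1$, and label all layers small. Use the same epochs, with Section~\ref{sec:dense} for the clique and Lemma~\ref{lem:low} for the other patterns. Since $M=O(n^2)$, the update time is $O(n^{1.367})$. \qed

\section{Extending the Algorithm to General Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $F$ be a connected graph on two to four vertices. Build a layered graph for $F$ in which each layer is a copy of $V(G)$ and each present matrix is the adjacency matrix of $G$. Its count is the number of homomorphisms from $F$ to $G$. An update to $G$ causes at most $12$ layered updates, so Theorem~\ref{thm:layer} maintains all these numbers within the stated bounds. Since $G$ has no loops, the number of $4$-cliques is the count for $F=K_4$ divided by $24$.

For a general $H$ we use the standard conversions \cite[Section 5.2]{Lov}. Homomorphism counts multiply over connected components, and an isolated vertex contributes a factor $n$. By M\"obius inversion over partitions, the number of injective homomorphisms from a pattern is a fixed linear combination of the homomorphism counts of its quotients. Inclusion--exclusion over the non-edges of $H$ then gives the number of induced embeddings. Dividing by the number of automorphisms of $H$ gives the two required counts. All of this takes $O(1)$ arithmetic operations per update.
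\end{proof}

\appendix
\section{Verifying Constraints}\label{app}

We check \eqref{eq:c1} using Fact~\ref{fact:mm}. In each case $1=a\ge b\ge c>1/2\ge ab/(a+b)$, so the fact applies.
\begin{itemize}
\item For $p=N$ and $\beta(p)=r$: $\ \omega(1,1,0.8065)\le 2.11649<1.31+0.8065$.
\item For $p=r'$ and $\beta(p)=\Delta$: $\ \omega(1,0.8485,0.655)\le1.90754<1.31+0.655$.
\item For $p=r$ and $\beta(p)=s$: $\ \omega(1,0.8065,0.5035)\le1.81305<1.31+0.5035$.
\end{itemize}
All three inequalities are strict, which absorbs the arbitrarily small loss in the definition of $\omega(a,b,c)$.

\end{document}
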